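# Finite semigroups of binary relations: undecidability and the finite representation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a finite idempotent semiring is representable by binary relations under union and composition. Representability on a finite set is also undecidable, and some finite representable semirings have only infinite representations. The same three statements hold for Kleene algebras, involuted semigroups, ordered monoids, semigroups with domain, range or antidomain, and two demonic signatures. This disproves a conjecture of Šemrl. It also completes the classification of the relation algebra reducts with composition that have the finite representation property.

## 1. Introduction

Write $\mathrm{Rel}(X)$ for the set of binary relations on $X$. We consider the symbols

$$\Sigma=\{\,;\,,0,1,1',\le,+,{}^\smile,\mathsf D,\mathsf R,\mathsf A\}.$$

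The first seven denote composition, $\varnothing$, $X^2$, $\mathrm{id}_X$, inclusion, union and converse. Composition is written left to right, by juxtaposition. Domain, range and antidomain are

$$\mathsf D(s)=\mathrm{id}_{\operatorname{dom}s},\qquad \mathsf R(s)=\mathrm{id}_{\operatorname{ran}s},\qquad \mathsf A(s)=\mathrm{id}_{X\setminus\operatorname{dom}s}.$$

We also use reflexive transitive closure $s^*$, demonic composition $s\circledast t=\mathsf A(s\,\mathsf A(t))\,st$, and demonic join $s\sqcup t=\mathsf D(s)\mathsf D(t)(s+t)$.

A structure of signature $\tau$ is *representable* if it embeds in some $\mathrm{Rel}(X)$, and *finitely representable* if $X$ can be chosen finite. The signature has the *finite representation property* (FRP) if every finite representable structure is finitely representable.

### Previous results

Representability of finite relation algebras is undecidable (Hirsch and Hodkinson [5]). Representability and finite representability are undecidable for lattice-ordered monoids and semigroups (Hirsch and Jackson [6], Neuzerling [13]). Hirsch, Jackson and Šemrl [7] proved the same for composition with complement, and for composition with the two operations $ss^\smile$ and $s^\smile s$. These results on finite representability concern signatures without converse.

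The FRP fails for relation algebra reducts containing composition together with meet [12, 13] or complement [18]. It holds for semigroups and monoids by Cayley's theorem, for ordered semigroups (Zaretskii [20]), and for ordered domain algebras and related signatures containing domain and converse [2, 9, 17].

Šemrl [18] conjectured that a subsignature of $\{0,1,-,+,\cdot,1',{}^\smile,;\}$ fails the FRP only if it contains $\{\cdot,;\}$ or $\{-,;\}$. The FRP is stated as open for $\{;,+\}$ in [14], and for $\{;,\mathsf D\}$, $\{;,\mathsf D,\mathsf R\}$ and $\{\circledast,\mathsf D,\mathsf R\}$ in [17]. For these signatures and for ordered monoids, the known negative result was non-finite axiomatisability [1, 4, 8, 17]. Representable involuted semigroups were axiomatised by Schein [16].

### New results

Call $\tau$ **wild** if it fails the FRP and there is no decidable class $\mathcal K$ of finite $\tau$-structures with

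$$\{\text{finitely representable}\}\subseteq\mathcal K\subseteq\{\text{representable}\}.$$

For a wild signature, both representability and finite representability of finite structures are undecidable.

**Theorem 1.** Let $\tau\subseteq\Sigma$ contain composition. Suppose that one of the following holds:

1. $\tau\subseteq\{;,0,1,1'\}$;
2. $\tau\subseteq\{;,0,1,\le\}$;
3. $\tau$ contains converse and at least one of $\mathsf D,\mathsf R$, but neither $+$ nor $\mathsf A$.

Then $\tau$ has the FRP, with a computable bound on the size of the base, so representability is decidable. **In every other case $\tau$ is wild.** If $+\in\tau$, then $\tau\cup\{{}^*\}$ is also wild.

In particular, the following signatures are wild:

$$\{;,+\},\quad\{;,{}^\smile\},\quad\{;,1',\le\},\quad\{;,\mathsf D\},\quad\{;,\mathsf D,\mathsf R\},\quad\{;,\mathsf A\}.$$

**Theorem 2.** The signatures $\{\circledast,\mathsf D,\mathsf R\}$ and $\{\circledast,\sqcup\}$ are wild.

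Theorem 1 and the known failures for meet and complement [13, 18] give the correct form of Šemrl's conjecture.

**Corollary 3.** A subsignature of $\{0,1,-,+,\cdot,1',{}^\smile,;\}$ containing composition has the FRP if and only if it is contained in $\{;,0,1,1'\}$.

The negative statements are the new part. The positive cases are largely known, and we prove them in order to cover every choice of constants.

### Method

Our method has a parallel in Stokes's reconstruction of partial maps from total ones [19]. He recovers an algebra with domain from a monoid of total maps by completing it at a set of idempotents. Restrictions and range conditions are then determined by equations between total elements.

We make a finite algebra determine a relation that does not belong to it. In Section 3, the two-sided idempotent completion of a finite monoid forces certain elements to be mutual converses in every representation. In Sections 4 and 5, equations force restriction to a subset whose identity relation is absent from the algebra. In each case, the missing relation lets us recover a model of an arbitrary finite semigroup presentation.

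## 2. The reduction

For $P\subseteq X$, write $Ps$ for the image of $P$ under $s$. Call $s\subseteq P\times Q$ *bitotal from $P$ to $Q$* if its domain is $P$ and its range is $Q$.

An *instance* is a tuple $I=(\Gamma,\Pi,u,v)$, where $\Gamma$ is finite, $\Pi\subseteq\Gamma^3$ and $u,v\in\Gamma$. A *model* of $I$ is a semigroup with elements $\varphi_a$, for $a\in\Gamma$, such that

$$\varphi_a\varphi_b=\varphi_c\quad\text{for }(a,b,c)\in\Pi,\qquad\varphi_u\ne\varphi_v.$$

Throughout, a condition involving $a,b,c$ is imposed for all $(a,b,c)\in\Pi$, and one involving only $a$ is imposed for all $a\in\Gamma$.

We use one external result. By Gurevich and Lewis [3], the quasi-identities true in all semigroups and those false in some finite semigroup are recursively inseparable. Introducing names for subwords puts this in the following form.

**Fact.** No decidable set of instances contains every instance with a finite model and contains only instances with a model.

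If $I$ has a model $T$, let $X=T^1\cup\{\infty\}$. Replace $\varphi_a$ by its right translation on $T^1$, together with $\{\infty\}\times X$. This preserves products. Thus, whenever a model is given, we may assume that:

* the $\varphi_a$ are bitotal relations on a nonempty set $X$;
* $\varphi_u\not\subseteq\varphi_v$;
* $X$ is finite if the given model is finite.

Below, **bounded** means of cardinality at most a computable function of $I$, independent of the model.

**Lemma 4.** Suppose that from $I$ one can compute a finite system $\Phi_I$ of atomic and negated atomic $\tau$-formulas with the following properties.

* *Soundness.* If $\Phi_I$ has a solution in $\mathrm{Rel}(Z)$, then $I$ has a model, which is finite if $Z$ is.
* *Realisation.* If $I$ has a model, then $\Phi_I$ has a solution in a bounded $\tau$-substructure of some $\mathrm{Rel}(Z)$, where $Z$ is finite if the model is.

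Then $\tau$ is wild.

*Proof.* Suppose $\mathcal K$ is a decidable class as in the definition of wildness. Given $I$, list all $\tau$-structures up to the computed size bound. Accept if one of them belongs to $\mathcal K$ and contains a solution of $\Phi_I$. By realisation, every instance with a finite model is accepted. By soundness, every accepted instance has a model. This contradicts the Fact.

Next consider the instance

$$uu=u,\quad ux=xu=x,\quad uy=yu=y,\quad xy=u,\quad yx=v,\qquad u\ne v.$$

The bicyclic monoid is a model. There is no finite model, since one-sided inverses in a finite monoid are two-sided. Realisation gives a finite representable structure, and soundness shows that it is not finitely representable. ∎

Soundness will twice follow from the next observation.

**Lemma 5.** Suppose $F_a,w\in\mathrm{Rel}(Z)$ satisfy $F_awF_b=F_c$ and $F_u\ne F_v$. Then $I$ has a model, which is finite if $Z$ is.

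*Proof.* Give $\mathrm{Rel}(Z)$ the associative product $(s,t)\mapsto swt$. ∎

For realisation, let $Z$ be partitioned into finitely many nonempty *sorts*. A *block category* is a finite set $\mathcal C$ of relations, each bitotal from one sort to one sort, such that:

* $\mathcal C$ is closed under composition when the sorts match;
* $\mathcal C$ contains the identity of each sort and the full relation between each ordered pair of sorts.

**Lemma 6.** The unions of members of a block category $\mathcal C$ form a set of at most $2^{|\mathcal C|}$ relations. This set is closed under all the operations of Section 1, except possibly converse. It is closed under converse if $\mathcal C$ is.

*Proof.* Composition distributes over unions, and products with mismatched sorts are empty. The constants are unions of members of $\mathcal C$. The domain and range of any such union are unions of sorts, which gives closure under $\mathsf D,\mathsf R,\mathsf A$. Star is a union of powers, and the demonic operations are terms in the others. ∎

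Here "the operations of Section 1" means those in $\Sigma$ together with ${}^*,\circledast,\sqcup$.

## 3. Domain, range and ordered monoids

**Proposition 7.** Let $\tau\subseteq\Sigma\setminus\{{}^\smile\}$ contain composition. If $\tau$ contains $\mathsf D$, or $\mathsf R$, or both $1'$ and $\le$, then it is wild. The signature $\{\circledast,\mathsf D,\mathsf R\}$ is also wild.

The construction uses an amalgam of two finite semigroups, a source of undecidability found by Sapir [15] and Jackson [11]. We keep the algebra finite by reversing one of the two semigroups.

### The system

Take variables $e,n,\alpha,\beta,\lambda,\pi,\sigma'$ and $F_a,G_a,H_a$. For each variable $r$ among the $F_a,G_a,H_a$, take further variables $r',f_r,g_r,f'_r,g'_r$. Impose

$$G_a=F_a\pi,\qquad H_a=\lambda F_a,\qquad H'_b\sigma'G'_a=F'_c,\qquad F_u\ne F_v,\tag{1}$$

$$r=f'_rg_r,\qquad r'=g'_rf_r,\qquad f'_rf_r=g'_rg_r=e,\tag{2}$$

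$$\begin{gathered}\alpha\beta=n,\qquad\alpha e\beta=e,\qquad nf'_r=ng'_r,\qquad f_rn=g_rn,\\ ef'_r=f'_r,\qquad eg'_r=g'_r,\qquad f_re=f_r,\qquad g_re=g_r.\end{gathered}\tag{3}$$

Finally, impose one of $\mathsf D(e)=e$, $\mathsf R(e)=e$ or $e\le1'$, whichever is available in $\tau$.

### Soundness

In any solution $e\subseteq\mathrm{id}$, so $e=\alpha e\beta\subseteq\alpha\beta=n$. Fix $r$ and omit it from subscripts. By (3),

$$f'=ef'\subseteq nf'=ng',$$

so $\operatorname{ran}f'\subseteq\operatorname{ran}g'$. The symmetric and dual arguments give

$$\operatorname{ran}f'=\operatorname{ran}g',\qquad\operatorname{dom}f=\operatorname{dom}g.\tag{4}$$

Let $(x,y)\in r$, say $x\,f'\,m\,g\,y$. By (4), there are $x_1,y_1$ with $m\,f\,x_1$ and $y_1\,g'\,m$. Since $f'f=g'g\subseteq\mathrm{id}$, we have $x_1=x$ and $y_1=y$. Hence $(y,x)\in g'f=r'$. By symmetry, $r'=r^\smile$.

Taking converses in the third equation of (1) now gives $G_a(\sigma')^\smile H_b=F_c$. Lemma 5 applies with $w=\pi(\sigma')^\smile\lambda$.

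### Realisation

Take a model on $X$, and put $Y=(X\times\{1,2,3,4\})\cup\{i,o\}$ with two new points $i,o$. For a relation $s$ on $X\times\{1,2,3,4\}$, define

$$\widehat s=s\cup(\{i\}\times Y)\cup(Y\times\{o\}).$$

These relations are bitotal on $Y$, and

$$\widehat s\,\widehat t=\widehat{st},\qquad \widehat s\,\widehat t^{\,\smile}=\widehat s^{\,\smile}\widehat t=Y^2.\tag{5}$$

The last two products are full because of the intermediate points $o$ and $i$, respectively.

For $s\in\mathrm{Rel}(X)$, let $[s]_{jk}$ be the result of applying the hat to $\{((x,j),(y,k)):(x,y)\in s\}$. Put

$$\lambda=[\mathrm{id}]_{12},\qquad\pi=[\mathrm{id}]_{34},\qquad\sigma=[\mathrm{id}]_{41},$$

$$F_a=[\varphi_a]_{23},\qquad G_a=[\varphi_a]_{24},\qquad H_a=[\varphi_a]_{13}.$$

Interpret primes as converses. Since $G_a\sigma H_b=F_c$, the conditions (1) hold.

Let $S_1$ be the semigroup generated by $\lambda,\pi$ and all $F_a,G_a,H_a$. Let $S_2$ be generated by $\sigma$ and all $F_a,G_a,H_a$. The generators of $S_1$ move strictly forward through the copies of $X$ in the order $1,2,3,4$. Those of $S_2$ move strictly forward in the order $2,4,1,3$. In either semigroup, every product of at least four generators is therefore $\widehat\varnothing$. By (5),

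$$S=\{\mathrm{id}_Y,Y^2\}\cup S_1\cup S_2^\smile$$

is a bounded monoid of bitotal relations. It contains $r$ and $r^\smile$ for each $r$ among the $F_a,G_a,H_a$.

Form a new sort $M=\prod_r r$, with one factor for each of these $3|\Gamma|$ variables. A point of $M$ chooses one pair from each $r$. Let $f_r,g_r:M\to Y$ return the first and second entries of that pair, and let $\mathcal F$ be the set of these maps. They are surjective, and

$$f_r^\smile g_r=r,\qquad g_r^\smile f_r=r^\smile,\qquad f_r^\smile f_r=g_r^\smile g_r=\mathrm{id}_Y.$$

If $f,g\in\mathcal F$ come from different factors, then $f^\smile g=Y^2$. Thus $\mathcal F^\smile\mathcal F\subseteq S$, and

$$\mathcal C=\{\mathrm{id}_M\}\cup S\cup\mathcal FS\cup S\mathcal F^\smile\cup\mathcal FS\mathcal F^\smile$$

is a bounded block category.

In the terminology of [19], $\mathcal C$ is isomorphic to the $E$-completion of the monoid $\{\mathrm{id}_M\}\cup\mathcal FS\mathcal F^\smile$, where $E=\{\mathrm{id}_M,ff^\smile\}$ for any fixed $f\in\mathcal F$.

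In the algebra supplied by Lemma 6, put

$$e=\mathrm{id}_Y,\qquad n=Y^2,\qquad\alpha=\mathrm{id}_Y\cup(Y\times M),\qquad\beta=\mathrm{id}_Y\cup(M\times Y).$$

Then (2), (3) and the final condition on $e$ hold. Lemma 4 proves the first assertion.

### The demonic signature

Use (1), (2) and

$$\mathsf D(e)=e,\qquad\mathsf R(f'_r)=\mathsf R(g'_r),\qquad\mathsf D(f_r)=\mathsf D(g_r).$$

Working from the inside out, replace each product $st$ by $s\circledast t$ and add the equation $\mathsf R(s)=\mathsf D(t)$. This equation forces $s\circledast t=st$. Since (4) is now imposed directly, soundness follows as before. The same realisation works, because every product in (1) and (2) has matching sorts. ∎

## 4. Union and antidomain

**Proposition 8.** Every $\tau\subseteq\Sigma\cup\{{}^*\}$ containing $\{;,+\}$ or $\{;,\mathsf A\}$ is wild.

### The system

First suppose $+\in\tau$, and read $s\le t$ as $s+t=t$. With variables $F_a,G_a,H_a,g,d,p,p_0,p_1,q,q_0,q_1$, impose

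$$G_aH_b=F_c,\qquad G_a+g=H_a+g=F_a,\tag{6}$$

$$pG_a\le p+p_1,\qquad H_aq\le q+q_1,\tag{7}$$

$$pF_u\le p+pg,\qquad F_uq\le q+gq,\tag{8}$$

$$pgq+p_1q+pq_1+p_1q_1\le d,\tag{9}$$

$$p_0\le p,\qquad q_0\le q,\qquad p_0F_vq_0\le d,\qquad p_0F_uq_0\not\le d.\tag{10}$$

### Soundness

Given a solution, choose $(\xi,\eta)\in p_0F_uq_0\setminus d$ and put

$$P=\{x:\xi\,p\,x\text{ and }x\,q\,\eta\}.$$

By (9), $g\cap P^2=\varnothing$. By (6), $F_a,G_a,H_a$ therefore have the same intersection with $P^2$. Call it $\psi_a$. Clearly $\psi_a\psi_b\subseteq\psi_c$.

Conversely, let $(x,y)\in\psi_c$, and choose $m$ with $x\,G_a\,m\,H_b\,y$. By (7),

$$\xi\,(p+p_1)\,m\,(q+q_1)\,\eta.$$

Condition (9) excludes three of the four alternatives, leaving $m\in P$. Thus $\psi_a\psi_b=\psi_c$.

Finally, choose $x,y$ with $\xi\,p_0\,x\,F_u\,y\,q_0\,\eta$. Then $\xi\,p\,x$ and $y\,q\,\eta$. By (8), either $\xi\,p\,y$ or $\xi\,pg\,y$, and (9) excludes the latter. Hence $y\in P$, and dually $x\in P$. By (10), $(x,y)\notin F_v$. So $\psi_u\ne\psi_v$, and we have a model in $\mathrm{Rel}(P)$.

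### Realisation

Take a model on $X$. Let $J=\{h_1,h_2\}$ consist of two new points, and put

$$Y=X\cup J,\qquad g=Y^2\setminus X^2,\qquad F_a=\varphi_a\cup g,\tag{11}$$

$$G_a=F_a\setminus(X\times\{h_2\}),\qquad H_a=F_a\setminus(\{h_1\}\times X).$$

A $G_aH_b$-path between points of $X$ must have its middle point in $X$. Every pair in $J\times Y$ has such a path through $h_2$, and every pair in $Y\times J$ has one through $h_1$. Hence (6) holds.

Add a new sort $W=\{0,1\}$. For nonempty $V\subseteq Y$, let

$$\langle V\rangle=(\{0\}\times V)\cup(\{1\}\times Y).$$

Choose $(x_0,y_0)\in\varphi_u\setminus\varphi_v$. Put $d=W^2\setminus\{(0,0)\}$ and

$$p=\langle X\rangle,\qquad p_0=\langle\{x_0\}\rangle,\qquad p_1=\langle\{h_1\}\rangle,$$

$$q=\langle X\rangle^\smile,\qquad q_0=\langle\{y_0\}\rangle^\smile,\qquad q_1=\langle\{h_2\}\rangle^\smile.$$

For bitotal $s$ on $Y$, we have $\langle V\rangle s=\langle Vs\rangle$. Also, $\langle V\rangle\langle V'\rangle^\smile$ equals $d$ if $V\cap V'=\varnothing$, and equals $W^2$ otherwise. These two rules give (7)–(10).

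Take all the chosen relations and their converses as generators. Each is bitotal between sorts. Every generator from $Y$ to $Y$ has two properties:

* it contains $Y\times\{h\}$ and $\{h'\}\times Y$ for some $h,h'\in J$;
* it contains $J\times Y$ or $Y\times J$.

Apply the second property to the middle factor of a product of three such generators, and the first to its neighbour. The product is $Y^2$. Moreover,

$$dd=W^2,\qquad\langle V\rangle^\smile\langle V'\rangle=\langle V\rangle^\smile d\langle V'\rangle=Y^2.$$

A word with matching sorts that avoids all these factors is a factor of a word $d\,\langle V\rangle\,s\,t\,\langle V'\rangle^\smile d$. It has length at most six. Every longer word with matching sorts has a full factor, so by bitotality it is full between its end sorts.

The generators therefore lie in a bounded block category closed under converse. Lemmas 6 and 4 apply.

### Antidomain

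Introduce names for subterms so that $+$ occurs only in equations $r+s=t$ between variables. Replace each such equation, using fresh variables $\alpha,\beta,z$, by

$$t=\alpha\beta,\qquad r=\alpha\,\mathsf A(z)\,\beta,\qquad s=\alpha\,\mathsf A(\mathsf A(z))\,\beta.$$

These equations force $t=r\cup s$, since $\mathsf A(z)\cup\mathsf A(\mathsf A(z))$ is the identity. Soundness is preserved.

For realisation, take a disjoint copy $Z'$ of $Z=Y\cup W$, with a bijection $\iota:Z\to Z'$. Replace the block category $\mathcal C$ by

$$\{c,\ c\iota,\ \iota^\smile c,\ \iota^\smile c\iota:c\in\mathcal C\}.$$

This is a bounded block category on four sorts, closed under converse. The new equations are solved by $\alpha=r\cup s\iota$, $\beta=\mathrm{id}_Z\cup\iota^\smile$ and $z=\mathrm{id}_{Z'}$. ∎

## 5. Converse

**Proposition 9.** Every $\tau$ with $\{;,{}^\smile\}\subseteq\tau\subseteq\{;,{}^\smile,0,1,1',\le\}$ is wild.

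### The system and its soundness

Let $\Psi(q,s,t)$ denote the equations

$$s=\alpha\beta,\qquad t=\alpha kk^\smile\beta,\qquad q\alpha=jk^\smile,$$

with fresh variables $\alpha,\beta,k,j$ at each use. They imply

$$\mathrm{id}_{\operatorname{ran}q}\,s\subseteq t.\tag{12}$$

Indeed, suppose $x\in\operatorname{ran}q$ and $x\,\alpha\,m\,\beta\,y$. Then $m\in\operatorname{ran}(q\alpha)\subseteq\operatorname{dom}k$. So $(m,m)\in kk^\smile$, and $(x,y)\in t$.

The system consists of

$$G_aH_b=F_c,\qquad F_u\ne F_v,\qquad G_a^\smile G_a=q_1,\qquad H_aH_a^\smile=q_2,\tag{13}$$

together with

$$\Psi(q_2,F_a,H_a),\quad\Psi(q_2,H_a,F_a),\quad\Psi(q_1,F_a^\smile,G_a^\smile),\quad\Psi(q_1,G_a^\smile,F_a^\smile).$$

Given a solution, put $P_i=\operatorname{ran}q_i$. By (13), $\operatorname{dom}H_a=P_2$. By (12),

$$\mathrm{id}_{P_2}F_a\subseteq H_a=\mathrm{id}_{P_2}H_a\subseteq F_a.$$

Hence $H_a=\mathrm{id}_{P_2}F_a$. Dually, $G_a=F_a\mathrm{id}_{P_1}$. Lemma 5 applies with $w=\mathrm{id}_{P_1\cap P_2}$.

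### Realisation

Take $Y,g,F_a$ as in (11). This time put

$$Y_i=X\cup\{h_i\},\qquad G_a=F_a\mathrm{id}_{Y_1},\qquad H_a=\mathrm{id}_{Y_2}F_a,\qquad q_i=Y_i^2.$$

Since the $\varphi_a$ are bitotal, $F_a\mathrm{id}_XF_b=F_c$. The last two equations of (13) hold by using $h_1$ as the intermediate point. So (13) is satisfied.

Each required copy of $\Psi$ has the form $\Psi(Q^2,s,t)$, where $\mathrm{id}_Qs\subseteq t$. For each copy, create a separate sort

$$M=\{m_p:p\in s\}\ \cup\ \{m_p^0,m_p^1:p\in t\}\ \cup\ \{o^0,o^1\},$$

with all the displayed points distinct. Define $\alpha\subseteq Y\times M$ and $\beta\subseteq M\times Y$ to contain exactly these pairs:

* for $p=(x,y)\in s$, put $x\,\alpha\,m_p$ and $m_p\,\beta\,y$;
* for $p=(x,y)\in t$, put $x\,\alpha\,m_p^0$ and $m_p^1\,\beta\,y$;
* for every $y\in Y$, put $y\,\alpha\,o^0$ and $o^1\,\beta\,y$.

Let $\kappa$ be the partial equivalence relation on $M$ with classes

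$$\{m_p\}\ \ (p\in\mathrm{id}_Qs),\qquad\{m_p^0,m_p^1\}\ \ (p\in t),\qquad\{o^0\},\qquad\{o^1\}.$$

Then $Q\alpha\subseteq\operatorname{dom}\kappa$, and

$$\alpha\beta=s,\qquad\alpha\kappa\beta=t,\qquad\alpha\alpha^\smile=\alpha\kappa\alpha^\smile=\beta^\smile\beta=\beta^\smile\kappa\beta=Y^2.\tag{14}$$

Create another sort $M'$ whose points are the nonempty subsets of $\kappa$-classes. Let $k\subseteq M\times M'$ be membership, and put $j=Q\times\{\{m\}:m\in Q\alpha\}$. Then $kk^\smile=\kappa$ and $jk^\smile=Q\times Q\alpha=Q^2\alpha$. This solves $\Psi(Q^2,s,t)$.

Let $Z$ be the disjoint union of all the sorts. It is finite if $X$ is.

### The size bound

A *rectangle* is a relation $P\times P'$, possibly empty. Any product with a rectangle as a factor is a rectangle. For rectangles $r,r'$ and any relation $s$,

$$rsr'\in\{\varnothing,\ \operatorname{dom}r\times\operatorname{ran}r'\}.\tag{15}$$

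It follows that adjoining boundedly many rectangles to a bounded monoid gives a bounded monoid: apply (15) between the first and last adjoined rectangles in a word.

Let $\mathcal G$ consist of all $F_a,G_a,H_a$ and their converses. Each member has the form $T$, $\mathrm{id}_{Y_i}T$ or $T\mathrm{id}_{Y_i}$, with $T\supseteq g$. In a product of three members, the middle one is unrestricted on at least one side. The product therefore has a factor $TT'$ or $T\mathrm{id}_{Y_i}T'$, and both equal $Y^2$.

Thus every product of three members of $\mathcal G$ is a rectangle. Applying (15) to the first and last three factors of a long word shows that $\mathcal G\cup\{Y^2\}$ generates a bounded monoid $B$ on $Y$.

Now consider a word with nonempty value in $\mathcal G$, all the $\alpha,\beta,k$, and their converses. It traces a walk through the sorts. Each excursion from $Y$ back to $Y$ begins with $\alpha$ or $\beta^\smile$, continues with a possibly empty power of $kk^\smile$, and ends with $\beta$ or $\alpha^\smile$. By (14) and $\kappa^2=\kappa$, its value lies in $B$.

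So the part of the word between its first and last visits to $Y$ has value in $B$. Each remaining part is an alternating word in one pair $k,k^\smile$, with at most one other letter. The same is true of the whole word if it never visits $Y$. Since $\kappa^2=\kappa$, these parts have boundedly many values.

The generated monoid is therefore bounded. Adjoin the rectangles $q_1,q_2,\varnothing,Z^2$ and all $j,j^\smile$. The result is a bounded $\tau$-substructure containing our solution, and Lemma 4 applies. ∎

## 6. The positive cases

The following arguments adapt Zaretskii's representation [20] and the representations of ordered domain algebras in [2, 9, 17].

Let $S\subseteq\mathrm{Rel}(X)$ be a finite $\tau$-structure, where $\tau$ satisfies one of the three conditions in Theorem 1. We may assume that $X$ is infinite. We may also adjoin $\varnothing$ and $\mathrm{id}_X$ to $S$.

Choose $X_0\subseteq X$ of size at most $|S|^2$ such that every failure of inclusion between members of $S$ is witnessed by a pair starting in $X_0$. The finite family

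$$\mathcal M=\{\{x\}s:x\in X_0,\ s\in S\}\cup\{Xs:s\in S\}$$

is closed under taking images by members of $S$. For $U\subseteq\mathcal M$, write $Us=\{ms:m\in U\}$.

### Case 2

Take as points the nonempty upward closed subfamilies of $\mathcal M\setminus\{\varnothing\}$, and define

$$\zeta(s)=\{(U,V):Us\subseteq V\}.$$

This map is monotone, and $\zeta(s)\zeta(t)\subseteq\zeta(st)$. If $Ust\subseteq W$, then $\varnothing\notin Us$, and the upward closure of $Us$ is an intermediate point. So $\zeta$ preserves composition. It sends $\varnothing$ to the empty relation and $X^2$, if present, to the full relation.

For $y\in X$, put $U_y=\{m\in\mathcal M:y\in m\}$. If $x\,s\,y$, then $(U_x,U_y)\in\zeta(s)$. The converse holds for $x\in X_0$, since $\{x\}\in U_x$. Hence $\zeta$ reflects inclusion and is an embedding.

### Case 1

The units of $S$ are permutations of $X$, so they permute the points above. Let $\theta(s)$ be the permutation $U\mapsto Us$ when $s$ is a unit, and let $\theta(s)=\zeta(s)$ otherwise.

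The nonunits of a finite monoid form an ideal. For a unit $g$, we have $\theta(g)\zeta(s)=\zeta(gs)$ and $\zeta(s)\theta(g)=\zeta(sg)$. Thus $\theta$ preserves composition and identity. It preserves $0$ and $1$, which are nonunits. The same pairs $(U_x,U_y)$ show that it is injective.

### Case 3

Here $S$ is closed under converse, $\mathsf D$ and $\mathsf R$. Call $P\subseteq X$ a *test set* if $\mathrm{id}_P\in S$. Test sets belong to $\mathcal M$, and are closed under intersection and images by members of $S$. Write $s_{PQ}=\mathrm{id}_P\,s\,\mathrm{id}_Q$.

A point is a pair $(P,U)$, where $P$ is a nonempty test set and $U$ is a nonempty upward closed subfamily of $\{m\in\mathcal M:\varnothing\ne m\subseteq P\}$. Relate $(P,U)$ to $(Q,V)$ by $\theta(s)$ when

$$s_{PQ}\text{ is bitotal from }P\text{ to }Q,\qquad Us_{PQ}\subseteq V,\qquad Vs_{PQ}^\smile\subseteq U.$$

The map $\theta$ is monotone and preserves converse and the constants. The inclusion $s_{PN}t_{NQ}\subseteq(st)_{PQ}$ gives $\theta(s)\theta(t)\subseteq\theta(st)$.

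Conversely, suppose $(P,U)\,\theta(st)\,(Q,W)$. Put $N=Ps\cap Qt^\smile$. Then $s_{PN}$ and $t_{NQ}$ are bitotal, and their product is $(st)_{PQ}$. Let $V$ be the upward closure, among members of $\mathcal M$ contained in $N$, of

$$Us_{PN}\cup Wt_{NQ}^\smile.$$

Bitotality shows that $(N,V)$ is a point. For $m\in U$, we have $ms_{PN}s_{PN}^\smile\supseteq m$. For $m\in W$, we have $mt_{NQ}^\smile s_{PN}^\smile\in U$. Hence $Vs_{PN}^\smile\subseteq U$, and symmetrically $Vt_{NQ}\subseteq W$. So $(N,V)$ is the required intermediate point.

The relation $\theta(\mathsf D(s))$ is the identity on the points $(P,U)$ with $P\subseteq\operatorname{dom}s$. Every point of $\operatorname{dom}\theta(s)$ has this form. The reverse inclusion follows by applying $\theta$ to $\mathsf D(s)\subseteq ss^\smile$. Thus $\theta$ preserves $\mathsf D$, and dually $\mathsf R$.

For $y\in X$, let $P_y$ be the least test set containing $y$, and put

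$$\bar y=(P_y,\{m\in\mathcal M:y\in m\subseteq P_y\}).$$

If $x\,s\,y$, minimality makes $s_{P_xP_y}$ bitotal, and so $\bar x\,\theta(s)\,\bar y$. For $x\in X_0$, the converse follows by taking $m=\{x\}$. Hence $\theta$ reflects inclusion and is an embedding.

In all three cases, the number of points is at most a computable function of $|S|$.

## 7. Proofs of the theorems

*Proof of Theorem 1.* Section 6 proves the positive part. Suppose that none of the three conditions holds.

If $\tau$ contains $+$ or $\mathsf A$, apply Proposition 8, which also covers star. Otherwise, if $\tau$ contains converse, it contains neither $\mathsf D$ nor $\mathsf R$, so Proposition 9 applies. In the remaining case, $\tau$ contains $\mathsf D$, or $\mathsf R$, or both $1'$ and $\le$, so Proposition 7 applies. ∎

*Proof of Theorem 2.* The first signature is covered by Proposition 7. For the second, we use the translations of Hirsch, Mikulás and Stokes [10]. Let $Z'=Z\cup\{\bot\}$. The map

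$$s\mapsto s\cup(Z'\times\{\bot\})$$

embeds $(\mathrm{Rel}(Z),;,+)$ in $(\mathrm{Rel}(Z'),\circledast,\sqcup)$, because it preserves the ordinary operations and its values are total. The map

$$s\mapsto s\cup((Z'\setminus\operatorname{dom}s)\times Z')$$

embeds $(\mathrm{Rel}(Z),\circledast,\sqcup)$ in $(\mathrm{Rel}(Z'),;,+)$. Indeed, in a product or union of images, a point reaches $\bot$ exactly when it lies outside the domain of the demonic result, and then it reaches every point. All other rows agree with that result.

Both translations preserve finiteness of the base. So the two signatures have the same representable and finitely representable structures, and Proposition 8 applies. ∎

**Remark.** Some authors allow $1$ to be any equivalence relation containing all the represented relations. Theorem 1 holds under that convention too. Our systems never mention $1$, so the negative proofs are unchanged. For the positive part, choose finitely many equivalence classes that witness all failures of inclusion, apply Section 6 to each restriction, and take the disjoint union.
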